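\documentclass[reqno]{amsart}
\usepackage[hmarginratio=1:1, vmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}{Claim}[lem]
\newtheorem{thmAB}{Theorem}
\renewcommand{\thethmAB}{\Alph{thmAB}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{question}[lem]{Question}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\FIM}{FIM}
\newcommand{\EXP}{\textup{\textsf{EXPTIME}}}
\newcommand{\EEXP}{\textup{\textsf{2EXPTIME}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\coNP}{\textup{\textsf{coNP}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Bot}{\mathsf{Bot}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\rt}{\mathtt{r}}
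\newcommand{\lf}{\mathtt{l}}
\newenvironment{thmenumerate}{\begin{enumerate}[leftmargin=12mm,itemsep=1mm,label=\textup{(\roman*)}]}{\end{enumerate}}
\numberwithin{equation}{section}

\begin{document}

\title[Finitely generated intersections in free inverse semigroups]{Decidability and complexity of the finitely generated intersection problem for free inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Miller and Ru\v{s}kuc (2026) proved that one can decide whether two finitely generated subsemigroups of the monogenic free inverse semigroup have a finitely generated intersection. They asked for the complexity of this problem, and whether it stays decidable in higher rank, for subsemigroups or for inverse subsemigroups. We answer all three questions. In every rank at least two the problem is decidable: it is \EEXP-complete for subsemigroups and \EXP-complete for inverse subsemigroups. In rank one it is solvable in polynomial time if the generators are words, and is \coNP-complete if they are triples of binary integers.
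\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

This paper is about the following question on the free inverse semigroup $\FI_r$ of rank $r$: \emph{Given two finitely generated subsemigroups, can one tell whether their intersection is finitely generated, and at what cost?}

For subgroups of a free group there is nothing to decide, since such an intersection is always finitely generated \cite{Howson}. This is known as the \emph{Howson property}. For an inverse semigroup the property has two versions, one for inverse subsemigroups and one for all subsemigroups. The first was settled for $\FI_r$ by Jones and Trotter; see also \cite{Jones}.

\begin{thm}[\cite{JonesTrotter}]
\label{thm:JT}
The inverse semigroup $\FI_r$ has the Howson property for inverse subsemigroups if and only if $r=1$. \qed
\end{thm}

Cho, Miller and Ru\v{s}kuc \cite{CMR} showed that the second version fails already for $r=1$, and introduced the resulting decision problem.
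\medskip

\noindent\textbf{Finitely Generated Intersection Problem (FGIP):} Given finite sets $X$ and $Y$ of elements, is $\langle X\rangle\cap\langle Y\rangle$ finitely generated?
\medskip

We speak of the FGIP for $\FI_r$ \emph{as a semigroup} or \emph{as an inverse semigroup}, according to the meaning of $\langle X\rangle$. The empty set counts as finitely generated. Unless stated otherwise, elements are given as words in the free generators and their inverses.

\begin{thm}[{\cite[Theorem B]{CMR}}]
\label{thm:CMR}
The FGIP for $\FI_1$ as a semigroup is decidable. \qed
\end{thm}

The proof of Theorem~\ref{thm:CMR} rests on Silva's periodicity results \cite{Silva}, which are specific to rank one, and it gives no complexity bound. Decidability for $r\geq 2$ is left open, in both versions, in \cite[Questions 8.3 and 8.4]{CMR}. Our first main result establishes it and determines the complexity.

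\begin{thmAB}
\label{thmA}
For every $r\geq 2$, both versions of the FGIP for $\FI_r$ are decidable. More precisely:
\begin{thmenumerate}
\item the FGIP for $\FI_r$ as a semigroup is \EEXP-complete;
\item the FGIP for $\FI_r$ as an inverse semigroup is \EXP-complete.
\end{thmenumerate}
The upper bounds hold also when $r$ is part of the input.
\end{thmAB}

Completeness refers to polynomial-time many-one reductions. By the time hierarchy theorem, the first problem is strictly harder than the second, and neither has a polynomial-time algorithm. Our second main result answers \cite[Question 8.1]{CMR}.

\begin{thmAB}
\label{thmB}
The FGIP for $\FI_1$ as a semigroup is decidable in polynomial time. If elements are given as triples of integers written in binary, it is \coNP-complete.
\end{thmAB}

The proof of Theorem~\ref{thmA} uses automata on Munn trees, an approach with several precedents. Languages of such trees were studied by means of logic and walking automata by Janin \cite{Janin13,Janin16} and, in the linear case, by Dicky and Janin \cite{DickyJanin}. Membership in rational subsets of free inverse monoids of rank at least two is \NP-complete \cite{DLM}, and Lohrey \cite{Lohrey} treated its compressed variant with tree automata. What we add is a way to express finite generation by tree automata of controlled size, together with matching lower bounds.

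Section~\ref{sec:Prelim} collects preliminaries. Theorem~\ref{thmB} is proved in Section~\ref{sec:Mono}. The upper bounds of Theorem~\ref{thmA} are proved in Section~\ref{sec:Upper}, and the lower bounds in Sections~\ref{sec:InvHard} and~\ref{sec:PlainHard}. Section~\ref{sec:Remarks} contains remarks and open problems.

\section{Preliminaries}
\label{sec:Prelim}

\subsection{Munn trees}
Let $A$ be a finite alphabet and $A^{\pm}:=A\cup A^{-1}$. We write $F(A)$, $\FIM(A)$ and $\FI(A)=\FIM(A)\setminus\{1\}$ for the free group, inverse monoid and inverse semigroup on $A$. For a letter $x$ we abbreviate $xx^{-1}$ to $\dot x$.

A \emph{tree} is a finite non-empty connected subgraph of the Cayley graph of $F(A)$, identified with its vertex set. By Munn's theorem \cite{Munn}, the elements of $\FIM(A)$ are the classes $[\Gamma,p,q]$, under left translation, of trees $\Gamma$ with an initial vertex $p$ and a terminal vertex $q$, and
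\[
[\Gamma,p,q]\,[\Delta,q,z]=[\Gamma\cup\Delta,p,z],\qquad [\Gamma,p,q]^{-1}=[\Gamma,q,p].
\]
A word represents $[\Gamma,p,q]$ if and only if the walk that it labels from $p$ ends at $q$ and has vertex set $\Gamma$. The \emph{size} of this element is $|\Gamma|$.

The following explicit form of an embedding due to Reilly \cite{Reilly} allows us to prove upper bounds in rank two, and lower bounds over any convenient alphabet.

\begin{prop}
\label{prop:embed}
The map $x_i\mapsto a^iba^{-i}$ embeds $\FI(x_1,\dots,x_r)$ in $\FI(a,b)$.
\end{prop}
\begin{proof}
The induced homomorphism $\phi$ of free groups is injective. The $b$-edges in the image of $[\Gamma,1,q]$ start at the vertices $(g\phi)a^i$, where $g$ is the start of an $x_i$-edge of $\Gamma$. The exponent sum of $a$ in such a vertex determines $i$, and hence $g$. So the image determines $\Gamma$ as well as $q$.
\end{proof}

\subsection{Finite generation}
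An inverse semigroup is finitely generated in one sense if and only if it is so in the other, and we do not distinguish the two. Let $U$ be a subsemigroup of $\FIM(A)$. A \emph{step} of $U$ from $y$ to $z$ is a triple $(\Delta,y,z)$ with $[\Delta,y,z]\in U$. Factorisations of $[\Gamma,p,q]$ over $U$ correspond to chains of steps from $p$ to $q$ whose trees have union $\Gamma$. Call $u\in U$ \emph{irreducible} if it is not a product of elements of $U$ of smaller size. The irreducible elements generate $U$, and an element larger than all members of a generating set is reducible. Hence:

\begin{prop}
\label{prop:irred}
$U$ is finitely generated if and only if it has finitely many irreducible elements. \qed
\end{prop}

\subsection{Tree automata and local conditions}
A \emph{marked tree} is a tree $\Gamma\subseteq F(a,b)$ containing $1$, together with a fixed number of subsets called \emph{marks}. Distinguished vertices are treated as singleton marks. We root $\Gamma$ at $1$ and regard it as a term, in which the symbol at a vertex records its marks and the labels of the edges to its parent and children. A \emph{tree automaton} is a nondeterministic finite automaton on such terms.

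We use the following standard facts \cite[Chapter 1]{TATA}. Automata for the union and intersection of two languages, and for the projection that forgets a mark, can be built in polynomial time. An automaton for the complement can be built in exponential time. Finiteness of the language is decidable in polynomial time.

One can also decide in polynomial time whether the distance from $1$ to a distinguished vertex $\ell$ is bounded on the accepted trees. Indeed, let every state record whether $\ell$ lies in the current subtree, and delete the states that occur in no accepting run. The transitions along the branch to $\ell$ then form a word automaton for the labels of these branches, and we test its language for finiteness.

Suppose now that every vertex of a marked tree carries $m$ rational numbers, called \emph{registers}. The \emph{type} of a vertex $v$ records which of its four possible neighbours are present, the marks of $v$ and its neighbours, and the relative order of all their registers. A \emph{local condition} is a set of types; ours will always have a polynomial-time membership test. A marked tree \emph{satisfies} it if the registers can be filled so that all types lie in the set. Two registers can store a bit, by being equal or not. We may therefore also store Boolean data, and allow the value $\infty$.

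The next lemma is in the spirit of the conversion of two-way tree automata to one-way ones \cite{Vardi}.

\begin{lem}
\label{lem:local}
The marked trees satisfying a local condition with $m$ registers are accepted by a tree automaton that can be built in time $2^{O(m\log m)}$.
\end{lem}
\begin{proof}
There are $2^{O(m\log m)}$ types. The automaton guesses a permitted type at each vertex. It checks that the types fit the marked tree, and that the types at the two ends of an edge order the $2m$ registers of these ends in the same way.

Any such guess can be realised. First realise the type of the root. Suppose that the registers of $v$ and of its parent have been filled according to the type of the parent. They then agree with the type of $v$. As $\mathbb Q$ is dense and has no endpoints, the registers of the children of $v$ can be filled so as to realise the type of $v$.
\end{proof}

\section{The monogenic free inverse semigroup}
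\label{sec:Mono}

In this section we prove Theorem~\ref{thmB}. Trees are now intervals of integers, and we put $[L;s,t]:=[[0,L],s,t]$. In the triple notation of \cite{CMR} this element is $u=(-s,t-s,L-s)$, and $u\lambda:=s$, $u\mu:=t-s$.

Let $S=\langle X\rangle$ and $T=\langle Y\rangle$, with $X$ and $Y$ finite. If $X\mu\subseteq\mathbb N_0$, then $s$ and $L-t$ are bounded on $S$. So $S$ is a finite union of semigroups embeddable in $\mathbb N_0$, and $S\cap T$ is finitely generated \cite[Proposition 5.1]{CMR}. By symmetry, we assume from now on that $S$ and $T$ are \emph{two-sided}: each of $X\mu$ and $Y\mu$ contains numbers of both signs. Then $S\mu=p_S\mathbb Z$, where $p_S:=\gcd X\mu$.

\subsection{Long elements}
Consider the digraph on $\mathbb N_0$ with an arc $s\to s+x\mu$ for all $x\in X$ and $s\geq x\lambda$. Its arcs are the placements of generators in the half-line. An arc is \emph{tight} if $s=x\lambda$, that is, if the placed interval contains $0$. Put
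\[
\alpha_S:=\min\{x\lambda: x\in X,\ x\mu>0\},\qquad
\beta_S:=\min\{x\lambda+x\mu: x\in X,\ x\mu<0\}.
\]
No arc enters $[\alpha_S,\infty)$ from outside, and no arc leaves $[\beta_S,\infty)$. If $s\geq\alpha_S$, $t\geq\beta_S$ and $s\equiv t \pmod{p_S}$, then there is a walk from $s$ to $t$: go far to the right, adjust the position using fixed products with $\mu$-values $\pm p_S$, and come back. Define:
\begin{itemize}[leftmargin=8mm]
\item $O_S$, the set of starting points of walks that have a tight arc and end in $[\alpha_S,\infty)$;
\item $I_S$, the set of end points of walks that have a tight arc and start in $[\beta_S,\infty)$;
\item $C_S$, the union of the classes $x\lambda+p_S\mathbb Z$ over all $x\in X$ with $x\lambda\geq\beta_S$ and $x\lambda+x\mu\geq\alpha_S$;
\item $B_S$, the set of pairs $(s,t)$ with $s\geq\alpha_S$, $t\geq\beta_S$ and $s\equiv t\pmod{p_S}$, for which $s\in O_S$ or $t\in I_S$.
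\end{itemize}
The observations above give
\begin{equation}
\label{eq:OIC}
\begin{aligned}
C_S\cap[\alpha_S,\infty)&\subseteq O_S\subseteq[\alpha_S,\infty), &\qquad O_S\cap[\beta_S,\infty)&\subseteq C_S,\\
C_S\cap[\beta_S,\infty)&\subseteq I_S\subseteq[\beta_S,\infty), & I_S\cap[\alpha_S,\infty)&\subseteq C_S.
\end{aligned}
\end{equation}
Consequently, for $(s,t)\in B_S$ we have
\begin{equation}
\label{eq:B}
t\geq\alpha_S\ \Rightarrow\ s\in O_S,\qquad\quad s\geq\beta_S\ \Rightarrow\ t\in I_S.
\end{equation}
A bar will denote the same data for the image of $S$ under the \emph{reflection} $[L;s,t]\mapsto[L;L-s,L-t]$, which is an automorphism of $\FI_1$.

\begin{lem}
\label{lem:long}
For all sufficiently large $L$ and all $s,t\in[0,L]$, we have $[L;s,t]\in S$ if and only if $(s,t)\in B_S$ and $(L-s,L-t)\in\bar B_S$.
\end{lem}
\begin{proof}
($\Rightarrow$) A factorisation over $X$ gives a walk from $s$ to $t$ with a tight arc. Some factor contains $L$, so the walk visits a point $z\geq\max(\alpha_S,\beta_S)$. Hence $s\geq\alpha_S$ and $t\geq\beta_S$. Moreover, $s\in O_S$ or $t\in I_S$, according as the tight arc comes before or after this visit. The barred condition follows by reflection.

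($\Leftarrow$) Fix two elements of $S$ with $\mu$-values $\pm p_S$. Let $c$ exceed their sizes and $\alpha_S,\beta_S,\bar\alpha_S,\bar\beta_S$. Congruent points of $[c,L-c]$ are then joined by chains of steps inside $[0,L]$.

For each $s'\in[\alpha_S,c)$ fix a walk from $s'$ to $[c,\infty)$, with a tight arc if $s'\in O_S$. For each $t'\in[\beta_S,c)$ fix a walk from $[c,\infty)$ to $t'$, with a tight arc if $t'\in I_S$. For each class in $C_S$ fix a closed walk with a tight arc, based at a point $\geq c$ of that class. Make the reflected choices at the right end. There are finitely many such walks. So, for large $L$, their steps lie in $[0,L]$ and their inner endpoints lie in $[c,L-c]$.

Now go from $s$ into $[c,L-c]$, follow those of the closed walks that lie in the class of $s$, and go to $t$. This chain covers $0$: if $s\in O_S$, then $s<c$ or $s\in C_S$ by \eqref{eq:OIC}, and similarly if $t\in I_S$. In the same way it covers $L$.
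\end{proof}

\subsection{A criterion for finite generation}
Let $U:=S\cap T$, $q:=\operatorname{lcm}(p_S,p_T)$, $\alpha:=\max(\alpha_S,\alpha_T)$ and $\beta:=\max(\beta_S,\beta_T)$. Put $O:=O_S\cap O_T$, and define $I$, $C$, $B$ and their barred versions likewise. Call $(s,t)\in B$ \emph{bad} if $s<\min O$ or $t<\min I$, where $\min\emptyset=\infty$. Bad pairs of $\bar B$ are defined using $\bar O$ and $\bar I$.

\begin{thm}
\label{thm:criterion}
The intersection $U$ fails to be finitely generated if and only if either $\bar C\neq\emptyset$ and $B$ has a bad pair, or $C\neq\emptyset$ and $\bar B$ has a bad pair.
\end{thm}
\begin{proof}
The condition is invariant under reflection. It is also invariant under inversion, which reverses arcs, interchanges $\alpha$ with $\beta$ and $O$ with $I$, and fixes $C$.

($\Leftarrow$) Suppose that $U$ is finitely generated, $\bar C\neq\emptyset$ and $(s,t)\in B$. By Lemma~\ref{lem:long}, $[L;s,t]\in U$ for all large $L$ with $L-s\in\bar C$. For large $L$, a factorisation of this element over a finite generating set passes to the right of $s$ and $t$. Its first factor $u$ with $u\mu>0$ starts at a point $\leq s$, so $u\lambda\leq s$. Writing $u$ over $X$ gives a walk with a tight arc from $u\lambda$ to a larger number. The first increasing arc of this walk shows that $u\lambda\geq\alpha_S$, so $u\lambda\in O_S$. Likewise $u\lambda\in O_T$, and so $\min O\leq s$. Dually $\min I\leq t$. Thus $(s,t)$ is not bad.

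($\Rightarrow$) Suppose that the condition fails. We show that $u=[L;s,t]\in U$ is reducible if $L$ is large enough. By the two symmetries we may assume that $s\leq t$ and $s\leq L-t$. Then $s\in O$ and $L-t\in\bar I$, by Lemma~\ref{lem:long} and \eqref{eq:B}.

In both cases below, a number is called large if it is at least $L/9-2q$. We use Lemma~\ref{lem:long} and the fact that a pair of numbers congruent modulo $q$ lies in $B$ if the first is in $O$ and the second is large, or if the first is large and the second is in $I$. The same holds with bars.

\emph{Case 1: $t-s\geq L/3$.} Choose $z\equiv s\pmod q$ within $q$ of the midpoint of $[s,t]$. Then
\[
([0,z+L-t],s,z),\qquad([z-s,L],z,t)
\]
are steps of $U$. They factorise $u$ into smaller elements.

\emph{Case 2: $L-t\geq L/3$.} Here $L-t\in\bar C$ by \eqref{eq:OIC}. So $(s,t)$ is not bad, and there is $t'\in I$ with $t'\leq t$. Choose $y<z$, congruent to $s$ modulo $q$, within $q$ of the two points that trisect $[t,L]$. Consider
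\[
([0,L-q],s,y),\qquad([y-s,L],y,z),\qquad([t-t',L-q],z,t).
\]
The conditions at the left ends hold because $s\in O$ and $t'\in I$. All distances from initial and terminal vertices to the right ends are large and lie in $\bar C$, hence in $\bar O$. So these are steps of $U$, and again they factorise $u$ into smaller elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Each of $C$ and $\bar C$ is a union of at most $|X||Y|$ classes modulo $q$. These can be found in polynomial time by the Chinese remainder theorem, even for binary input. By symmetry, it remains to detect a bad pair in $B$ when $\alpha\leq\beta$. In that case \eqref{eq:OIC} and \eqref{eq:B} give
\[
I=C\cap[\beta,\infty),\qquad B=\{(s,t): s\in O,\ t\geq\beta,\ s\equiv t \!\!\pmod q\}.
\]
In particular, $\min I$ is computable in polynomial time. A pair $(s,t)\in B$ with $s\geq\beta$ has $t\in I$, and is not bad. So a bad pair exists if and only if, for some $s\in O$ with $s<\beta$, the least $t\geq\beta$ congruent to $s$ is less than $\min I$.

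Next, $s\in O_S$ if and only if either $s\in C_S\cap[\alpha_S,\infty)$, or a possibly empty walk of increasing arcs leads from $s$ to $x\lambda$ for some $x\in X$ with $x\lambda+x\mu\geq\alpha_S$. Indeed, if a decreasing arc precedes the tight arc, then the tight arc starts in $[\beta_S,\infty)$, and so $s\in C_S$.

When the generators are words, we can try every $s<\beta$ and search for these walks in polynomial time. For binary input, observe that an arc in a walk of increasing arcs can be moved back to follow the first use of the same generator, since this only shifts the intervening arcs to the right. So the walk can be specified by an ordering of the generators and their multiplicities in binary. Guessing these data and $s$ shows that the FGIP is in \coNP.

For hardness we use the \NP-complete problem of deciding, for positive binary integers $m_1,\dots,m_k,M$, whether $M$ is a non-negative integer combination of the $m_i$ \cite{Lueker}. Let
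\begin{align*}
X&:=\{(0,4m_i,4m_i):1\leq i\leq k\}\cup\{(-4M-1,0,0),\ (-4M-6,-4,0)\},\\
Y&:=\{(-1,4,4),\ (-7,-4,0)\}.
\end{align*}
Then $p_S=p_T=4$, $(\alpha_S,\beta_S)=(0,4M+2)$ and $(\alpha_T,\beta_T)=(1,3)$. Also $C_S=2+4\mathbb Z$, $C_T=3+4\mathbb Z$ and $\bar C=4\mathbb Z$. Thus $C=I=\emptyset$, and $U$ is finitely generated if and only if $O=\emptyset$. Now $O_T=\{1\}\cup(3+4\mathbb N_0)$, while $O_S$ misses $3+4\mathbb Z$. Finally, $1\in O_S$ if and only if $M$ is a combination of the $m_i$.
\end{proof}

\section{Decidability in arbitrary rank}
\label{sec:Upper}

By Proposition~\ref{prop:embed} we may work in rank two, and adjoining the identity does not affect finite generation. So let $S_1,S_2$ be submonoids of $\FIM(a,b)$, generated by sets $X_1,X_2$ of words of total length $n$, and let $U:=S_1\cap S_2$.

Take an automaton with a base state $0$ and one cycle through $0$ spelling each word of $X_k$. Let $Q_k$ be its state set, so that $|Q_k|\leq n$. For $\Delta\subseteq F(a,b)$, let $G_k(\Delta)$ be the digraph on $\Delta\times Q_k$ with an arc $(v,i)\to(vx,j)$ for each transition $i\xrightarrow{x}j$. The sets $\{v\}\times Q_k$ are its \emph{fibres}. Then $(\Delta,p,q)$ is a step of $S_k$ if and only if some walk in $G_k(\Delta)$ from $(p,0)$ to $(q,0)$ meets every fibre.

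\begin{lem}
\label{lem:step}
The marked trees $(\Gamma;\Delta,p,q)$ for which $(\Delta,p,q)$ is a step of $U$ are accepted by a tree automaton that can be built in time $2^{O(n\log n)}$.
\end{lem}
\begin{proof}
It suffices to treat each $S_k$. With $O(n)$ registers we store a set $W$ of vertices of $G_k(\Delta)$, a subgraph $\Pi$ with vertices in $W$, and functions $\tau,\gamma,d^+,d^-\colon W\to\mathbb Q$. We impose the following local condition:
\begin{thmenumerate}
\item $W$ meets every fibre of $G_k(\Delta)$;
\item $\Pi$ contains $(p,0)$ with in-degree $0$ and $(q,0)$ with out-degree $0$, all its other in- and out-degrees are $1$, and $\tau$ strictly increases along its arcs;
\item each $x\in W$ either lies on $\Pi$ and has $\gamma(x)=\tau(x)$, or has both an out-neighbour in $W$ with the same $\gamma$ and smaller $d^+$ and an in-neighbour in $W$ with the same $\gamma$ and smaller $d^-$.
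\end{thmenumerate}
By (ii), $\Pi$ is a path from $(p,0)$ to $(q,0)$ on which $\tau$ is injective. By (iii), each $x\in W$ reaches, and is reached from, the unique $y\in\Pi$ with $\tau(y)=\gamma(x)$. Inserting these closed walks into $\Pi$ gives a walk that meets every fibre.

Conversely, given such a walk, erase closed subwalks to obtain a simple path $\Pi$, and let $\tau$ number its vertices. Let $W$ be the union of the strong components meeting $\Pi$; it contains the whole walk. In each of these components choose $y\in\Pi$, set $\gamma:=\tau(y)$, and let $d^+$ and $d^-$ be the distances to and from $y$. Then (i)--(iii) hold. Now apply Lemma~\ref{lem:local}.
\end{proof}

\subsection{Subsemigroups}
A factorisation may have arbitrarily many overlapping factors, so an automaton cannot guess them all. The next lemma shows that only two of them are needed to cover the tree. Given $\Gamma$, call a step \emph{proper} if its tree is a proper subset of $\Gamma$.

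\begin{lem}
\label{lem:two}
An element $[\Gamma,1,q]\in U$ is irreducible if and only if there is a set $Z\subseteq\Gamma$ containing $q$ such that:
\begin{thmenumerate}
\item no proper step of $U$ leads from $\Gamma\setminus Z$ to $Z$;
\item there are no proper steps $(\Delta,1,y)$ and $(\Delta',y,z)$ of $U$ with $\Delta\cup\Delta'=\Gamma$ and $z\in Z$.
\end{thmenumerate}
\end{lem}
\begin{proof}
The element is reducible if and only if some chain of proper steps from $1$ to $q$ covers $\Gamma$. In such a chain, multiply together the longest initial segment that does not cover $\Gamma$. The result is a chain of proper steps whose first two members cover $\Gamma$. Thus irreducibility is equivalent to (ii) for the set $Z_0$ of vertices from which a possibly empty chain of proper steps leads to $q$. As $Z_0$ is the least set that contains $q$ and satisfies (i), the lemma follows.
\end{proof}

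\begin{prop}
\label{prop:plainupper}
Finite generation of $U$ is decidable in time $2^{2^{O(n\log n)}}$.
\end{prop}
\begin{proof}
Failure of (i) or (ii) in Lemma~\ref{lem:two} asserts the existence of at most two steps, subject to conditions that a fixed automaton can check. By Lemma~\ref{lem:step}, the marked trees $(\Gamma;Z,q)$ for which this happens are accepted by an automaton of size $2^{O(n\log n)}$. Complement it, impose $q\in Z$ and $[\Gamma,1,q]\in U$, and forget $Z$. The resulting automaton accepts exactly the irreducible elements of $U$. By Proposition~\ref{prop:irred}, it remains to test its language for finiteness.
\end{proof}

\subsection{Inverse subsemigroups}
Assume now that $X_k=X_k^{-1}$ for $k=1,2$. We save an exponential by avoiding complementation. For this we need a local certificate that certain steps do \emph{not} exist.

Call a strong component of $G_k(\Delta)$ \emph{full} if it meets every fibre. Since steps can now be reversed, $(\Delta,p,q)$ is a step of $S_k$ if and only if $(p,0)$ and $(q,0)$ lie in the same full component of $G_k(\Delta)$.

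Fix a tree $\Gamma$ and a subset $\Lambda\subseteq\Gamma$. A \emph{triple over} $v\in\Gamma$ is $\bt=(v,i_1,i_2)$ with $i_k\in Q_k$; put $\bt_k:=(v,i_k)$. Write $\bt\approx_\Lambda\bt'$ if $\bt=\bt'$, or if there is a tree $\Delta\subseteq\Lambda$ such that, for both $k$, the vertices $\bt_k$ and $\bt'_k$ lie in the same full component of $G_k(\Delta)$. Taking unions of trees shows that this is an equivalence relation.

\begin{lem}
\label{lem:closed}
Let a set $Z$ of triples be stored in registers. There is a local condition, with $O(n^6)$ further registers, that can be met if and only if $Z$ is a union of $\approx_\Lambda$-classes.
\end{lem}
\begin{proof}
Two vertices are \emph{close} if they are equal or adjacent. A \emph{link} is an unordered pair of distinct triples over close vertices of $\Lambda$. For a set $\theta$ of links, let $H_k(\theta)$ be the following digraph. Its nodes are the pairs $(\bt,j)$, where $\bt$ is a triple and $j\in Q_k$. For $\bt$ over $v$ and $\bt'$ over $v'$, it has an arc $(\bt,j)\to(\bt',j')$ \emph{over} the link $\{\bt,\bt'\}\in\theta$ whenever $(v,j)=(v',j')$ or $(v,j)\to(v',j')$ is an arc of $G_k(\Gamma)$. For $\bt=(v,i_1,i_2)$, let $\bt^k$ denote the node $(\bt,i_k)$.

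Let $\Phi(\theta)$ consist of those links $\{\bt,\bt'\}\in\theta$ for which, for both $k$, the nodes $\bt^k$ and $\bt'^k$ lie in the same strong component of $H_k(\theta)$. Let $\theta_0$ be the set of all links and $\theta_{s+1}:=\Phi(\theta_s)$. Since $\Phi$ is monotone, this sequence decreases to the greatest fixed point $\theta_\infty$ of $\Phi$.

\begin{claim}
\label{cl:classes}
The $\approx_\Lambda$-classes are the connected components of the graph on the triples with edge set $\theta_\infty$.
\end{claim}
\begin{proof}
Let $D$ be a component with more than one element. It lies over a tree $\Delta\subseteq\Lambda$. Walks in $H_k(\theta_\infty)$ that start over $D$ project to walks in $G_k(\Delta)$. So the vertices $\bt_k$, for $\bt\in D$, lie in one strong component of $G_k(\Delta)$, and this component is full. Hence $D$ lies in one class.

Conversely, let $\Delta\subseteq\Lambda$ be a tree and $K_k$ a full component of $G_k(\Delta)$ for $k=1,2$. Let $D:=\{\bt:\bt_1\in K_1,\ \bt_2\in K_2\}$, and let $\theta$ be the set of links inside $D$. There is a triple of $D$ over every vertex of $\Delta$, so $\theta$ connects $D$. Let $\{\bt,\bt'\}\in\theta$. If $\bt_k=\bt'_k$, then $\bt^k\to\bt'^k$ is an arc of $H_k(\theta)$. Otherwise a walk in $K_k$ from $\bt_k$ to $\bt'_k$ lifts to a walk in $H_k(\theta)$ from $\bt^k$ to $\bt'^k$, by choosing triples of $D$ over the intermediate vertices. Thus $\Phi(\theta)=\theta$, and so $\theta\subseteq\theta_\infty$.
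\end{proof}

We store a value $\kappa(e)\in\mathbb Q\cup\{\infty\}$ for each link $e$, and a value $\delta_k(x,y)\in\mathbb Q\cup\{\infty\}$ for each pair of nodes of $H_k(\theta_0)$ over close vertices. The local condition is:
\begin{thmenumerate}
\item $\delta_k(x,y)\geq\kappa(e)$ if $x\to y$ is an arc over $e$;
\item $\delta_k(x,z)\geq\min(\delta_k(x,y),\delta_k(y,z))$ if $x,y,z$ lie over pairwise close vertices;
\item if $e=\{\bt,\bt'\}$ and $\kappa(e)<\infty$, then $\kappa(e)>\min(\delta_k(\bt^k,\bt'^k),\delta_k(\bt'^k,\bt^k))$ for some $k$;
\item $\kappa(e)<\infty$ if exactly one end of $e$ lies in $Z$.
\end{thmenumerate}

Suppose that $Z$ is a union of classes. Let $\kappa(e):=\sup\{s:e\in\theta_s\}$. Let $\delta_k(x,y)$ be the supremum of those $s$ for which $x$ reaches $y$ in $H_k(\theta_s)$, or $-1$ if there are none. Then (i)--(iii) hold by construction, and (iv) holds by Claim~\ref{cl:classes}.

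Conversely, assume (i)--(iv). By (iv) and Claim~\ref{cl:classes}, it suffices to show that $\kappa=\infty$ on $\theta_\infty$. Let $e\in\theta_\infty$ minimise $\kappa$. As $\Gamma$ is a tree, a walk of length at least $2$ between nodes over close vertices has an interior node over a vertex close to both. So induction on length, using (i) and (ii), gives $\delta_k(x,y)\geq\kappa(e)$ whenever $x,y$ lie over close vertices and a non-empty walk of $H_k(\theta_\infty)$ leads from $x$ to $y$. Since $e\in\Phi(\theta_\infty)$, condition (iii) forces $\kappa(e)=\infty$.
\end{proof}

\begin{prop}
\label{prop:invupper}
If $X_1$ and $X_2$ are closed under inversion, then finite generation of $U$ is decidable in time $2^{O(n^6\log n)}$.
\end{prop}
\begin{proof}
Let $[\Gamma,p,q]\in U$, and let $\ell_1,\ell_2\in\Gamma$ be distinct. Put $\Lambda_h:=\Gamma\setminus\{\ell_h\}$, and call a step of $U$ \emph{admissible} if its tree lies in $\Lambda_1$ or in $\Lambda_2$. Call $(\Gamma;p,q,\ell_1,\ell_2)$ an \emph{obstruction} if no chain of admissible steps from $p$ to $q$ covers $\Gamma$.

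If $U$ is finitely generated, then in every obstruction the distance from $\ell_1$ to $\ell_2$ is at most the largest size of a generator. If it is not, then there are irreducible elements of arbitrarily large diameter, and any two vertices of an irreducible element give an obstruction. So we must decide whether this distance is bounded on obstructions. We may translate so that $\ell_1=1$. By Section~\ref{sec:Prelim}, it suffices to build a tree automaton for the obstructions within the stated time.

We claim that $(\Gamma;p,q,\ell_1,\ell_2)$ is an obstruction if and only if there are sets $Z_1,Z_2$ of triples such that:
\begin{thmenumerate}
\item $Z_h$ is a union of $\approx_{\Lambda_h}$-classes, for $h=1,2$;
\item $Z_1$ and $Z_2$ contain the same triples of the form $(v,0,0)$, including $(p,0,0)$;
\item either $(q,0,0)\notin Z_1$, or some vertex of $\Gamma$ lies under no triple of $Z_1\cup Z_2$.
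\end{thmenumerate}
Let $V$ be the set of vertices reachable from $p$ by admissible steps. Since steps can be reversed, we have an obstruction if and only if either $q\notin V$, or some vertex of $\Gamma$ lies in no admissible step starting in $V$.

If (i) and (ii) hold, then $V\times\{(0,0)\}\subseteq Z_1\cap Z_2$. Also, every vertex of an admissible step starting in $V$ lies under a triple of $Z_1\cup Z_2$. So (iii) gives an obstruction. Conversely, given an obstruction, let $Z_h$ be the union of the $\approx_{\Lambda_h}$-classes meeting $V\times\{(0,0)\}$. Then $(v,0,0)\in Z_h$ if and only if $v\in V$. A vertex under a triple of $Z_h$ lies in an admissible step $(\Delta,y,y)$ with $y\in V$, possibly with $\Delta=\{y\}$. So (i)--(iii) hold, and the claim is proved.

After adding a mark for the vertex in (iii), Lemmas~\ref{lem:local}, \ref{lem:step} and~\ref{lem:closed} provide the required automaton.
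\end{proof}

\section{The lower bound for inverse subsemigroups}
\label{sec:InvHard}

Let $B$ be an alphabet and $P$ a finite set. A \emph{rule} has the form $c\leftarrow R$, where $c\in P$ and $R\subseteq B^\pm\times P$. Given a set of rules, call $M\subseteq F(B)\times P$ \emph{supported} if for each $(g,c)\in M$ there is a rule $c\leftarrow R$ such that $(gx,d)\in M$ for all $(x,d)\in R$.

\begin{lem}
\label{lem:rules}
From a set of rules one can compute, in polynomial time, finitely generated inverse subsemigroups $S_1,S_2$ of a free inverse semigroup such that:
\begin{thmenumerate}
\item if no non-empty finite set is supported, then $S_1\cap S_2$ is finitely generated;
\item if for each $m$ there is a non-empty finite supported set all of whose non-empty supported subsets have diameter at least $m$ in $F(B)$, then $S_1\cap S_2$ is not finitely generated.
\end{thmenumerate}
\end{lem}
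\begin{proof}
Add letters $y_c,z_c$ to $B$ for each $c\in P$. Let $S_1$ be generated by $B$, all $\dot z_c$, and the idempotents
\[
\dot y_c\prod_{(x,d)\in R}x\,\dot z_d\,x^{-1}\qquad(c\leftarrow R\text{ a rule}).
\]
Let $S_2$ be generated by $B$ and all $\dot y_c\dot z_c$. An element of either consists of a tree over $B$ with pendant $y$- and $z$-edges. Associate with it the set of pairs $(g,c)$ such that a $y_c$-edge starts at $g$.

In an element of $S_2$, the $y_c$-edges and the $z_c$-edges start at the same vertices. So the set associated with an element of $S_1\cap S_2$ is supported. Under the hypothesis of (i) this gives $S_1\cap S_2=\FI(B)$.

A non-empty finite supported set $M$ is associated with $u:=\prod_{(g,c)\in M}g\,\dot y_c\dot z_c\,g^{-1}\in S_2$, where each $g$ is written as a reduced word. Replacing each $\dot y_c$ by the idempotent of a rule supporting $(g,c)$ does not change the tree, so $u\in S_1$ too. In any factorisation of $u$ over $S_1\cap S_2$, some step carries a non-empty supported subset of $M$. This proves (ii).
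\end{proof}

A \emph{branch} of a term over a ranked alphabet is a word $(\omega_1,d_1)\cdots(\omega_m,d_m)(\omega_{m+1},0)$, listing the symbols met and the directions taken from the root to a leaf. A deterministic top-down tree automaton can be viewed as a partial deterministic word automaton with a single final state, which is entered precisely by the transitions labelled $(\omega,0)$. It accepts a term if it accepts all its branches.

\begin{thm}[\cite{Seidl}]
\label{thm:Seidl}
It is \EXP-hard to decide whether a given list of deterministic top-down tree automata accept a common term. \qed
\end{thm}

\begin{prop}
\label{prop:invlower}
The FGIP for $\FI_2$ as an inverse semigroup is \EXP-hard.
\end{prop}
\begin{proof}
Let $\mathcal D_1,\dots,\mathcal D_k$ be such automata, with disjoint state sets, initial states $\iota_i$ and final states $\phi_i$. Add a unary symbol that fixes all non-final states. This does not affect the existence of a common term. It ensures that, if there is one, then there is one whose branches are all as long as we please.

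Let $B$ consist of the letters $(\omega,d)$ and a new letter $h$. Let $P$ consist of symbols $\mathsf b^\epsilon$ and $s^\epsilon$, where $s$ is a state and $\epsilon=\pm1$. The rules are:
\begin{align*}
\mathsf b^\epsilon&\leftarrow\{((\omega,d),\mathsf b^\epsilon):1\leq d\leq m\}&&\text{for $\omega$ of arity $m\geq1$};\\
\mathsf b^\epsilon&\leftarrow\{((\omega,0),\phi_i^\epsilon):1\leq i\leq k\}&&\text{for $\omega$ of arity $0$};\\
s'^{\,\epsilon}&\leftarrow\{(x^{-1},s^\epsilon)\}&&\text{for each transition $s\xrightarrow{x}s'$};\\
\iota_i^\epsilon&\leftarrow\{(h^\epsilon,\mathsf b^{-\epsilon})\}&&\text{for $1\leq i\leq k$}.
\end{align*}
In a finite supported set $M$, one cannot follow rules of the first kind for ever, nor rules of the third kind. Therefore:
\begin{enumerate}[leftmargin=12mm,label=(\alph*)]
\item if $(g,\mathsf b^\epsilon)\in M$, there is a term such that $(gw,\phi_i^\epsilon)\in M$ for all its branches $w$ and all $i$;
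\item if $(g,s^\epsilon)\in M$, where $s$ is a state of $\mathcal D_i$, there is a word $v$ leading from $\iota_i$ to $s$ such that $(gv^{-1},\iota_i^\epsilon)\in M$ and $(gv^{-1}h^\epsilon,\mathsf b^{-\epsilon})\in M$.
\end{enumerate}

Suppose that there is no common term and that $M\neq\emptyset$. By (b), $M$ contains some $(g,\mathsf b^\epsilon)$. The term given by (a) has a branch $w$ rejected by some $\mathcal D_i$. By (b), $(gwv^{-1}h^\epsilon,\mathsf b^{-\epsilon})\in M$ for a word $v$ accepted by $\mathcal D_i$, so $wv^{-1}\neq1$ in $F(B)$. Iterating, we find members of $M$ over
\[
gz_1h^\epsilon,\quad gz_1h^\epsilon z_2h^{-\epsilon},\quad gz_1h^\epsilon z_2h^{-\epsilon}z_3h^\epsilon,\quad\dots,
\]
where each $z_j$ is non-trivial and does not involve $h$. These elements are distinct, a contradiction. So Lemma~\ref{lem:rules}(i) applies.

Suppose now that $t$ is a common term whose branches have length at least $m$. Put $g_1:=1$ and $g_{-1}:=h$. For both $\epsilon$, let $M$ contain $(g_\epsilon w,\mathsf b^\epsilon)$ for each proper prefix $w$ of a branch of $t$. Let it also contain $(g_\epsilon w,s^\epsilon)$ whenever $w$ is a prefix of a branch and leads from some $\iota_i$ to $s$. The set $M$ so defined is finite and supported.

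By (a) and (b), a non-empty supported $M'\subseteq M$ contains two elements $(y,\iota_i^{-\epsilon})$ and $(yh^{-\epsilon},\mathsf b^{\epsilon})$. The definition of $M$ forces $yh^{-\epsilon}=g_\epsilon$. By (a), $M'$ also contains some $(g_\epsilon w,\phi_1^\epsilon)$, and $w$ must be a branch of $t$. So $M'$ has diameter at least $m$, and Lemma~\ref{lem:rules}(ii) applies.

Since \EXP\ is closed under complement, Theorem~\ref{thm:Seidl} and Proposition~\ref{prop:embed} complete the proof.
\end{proof}

\section{The lower bound for subsemigroups}
\label{sec:PlainHard}

The idea of the reduction is as follows. Both semigroups can tour a purported computation tree of an alternating machine, attaching pendant edges as they go. An element of the intersection can leave the tour in only two ways: by exhibiting an error in the computation, or after a complete circuit. If the tree has an error, the second way can be replaced by the first, and the element splits into bounded factors. A correct computation admits no such splitting. We begin by showing that states and forbidden patterns can be simulated.

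\subsection{Systems}

\begin{defn}
A \emph{system} consists of an alphabet $B$, a finite set $P$ of \emph{modes}, and regular languages $E$ and $R^k_{ij}$ over $B^\pm$ ($i,j\in P$, $k=1,2$), given by nondeterministic automata.

A \emph{$k$-run} from $i_0$ to $i_m$ is a sequence of $m\geq 1$ words $w_h\in R^k_{i_{h-1}i_h}$, called its \emph{moves}. It represents $w_1\cdots w_m\in\FIM(B)$. A tree is \emph{clean} if no word of $E$ labels a walk in it. Let $C_{ij}$ be the set of elements with a clean tree that are represented both by a $1$-run and by a $2$-run from $i$ to $j$.

The system is \emph{bounded} if there is $c$ such that each $u\in C_{ij}$ is a product $u_1\cdots u_m$ of elements $u_h\in C_{i_{h-1}i_h}$ of size at most $c$, with $i_0=i$ and $i_m=j$.
\end{defn}

\begin{lem}
\label{lem:system}
From a system one can compute, in polynomial time, finitely generated subsemigroups $S_1,S_2$ of a free inverse semigroup such that $S_1\cap S_2$ is finitely generated if and only if the system is bounded.
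\end{lem}
\begin{proof}
For $k=1,2$, form an automaton $\mathcal A_k$ by joining each $i\in P$ to each $j\in P$ through a fresh copy of the automaton for $R^k_{ij}$, using $\varepsilon$-transitions. The states of these copies are \emph{private} to $\mathcal A_k$.

To both automata add the same states $\bot$ and $\top$, and the same copy of the automaton for $E$, leading from $\bot$ to $\top$. These new states and the modes are \emph{public}. Add loops at $\bot$ and at $\top$ labelled by all letters of $B^\pm$, and $\varepsilon$-transitions $i\to\bot$ and $\top\to i$ for all public $i$. The transitions added in this paragraph are \emph{auxiliary}.

Take a new letter $c_i$ for every state $i$ of either automaton. For $u\in\FIM(B)$, obtain $\hat u$ by attaching an outgoing $c_i$-edge, for every $i$, to every vertex. On words, this inserts $\prod_i\dot c_i$ at the start and after each letter. Put $\langle i,u,j\rangle:=c_i^{-1}\hat uc_j$. This element determines $i$, $u$ and $j$, and
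\[
\langle i,u,j\rangle\langle j,v,l\rangle=\langle i,uv,l\rangle .
\]
Let $S_k$ be generated by the elements $\langle i,x,j\rangle$ for the transitions $i\xrightarrow{x}j$ of $\mathcal A_k$, together with the \emph{detectors}
\[
\langle\bot,1,i\rangle\langle j,1,j\rangle\langle i,1,\top\rangle\qquad(i\neq j\text{ public}).
\]
Let $W\leq S_1\cap S_2$ be generated by the detectors and the elements for the auxiliary transitions.

The total exponent sum of the $c_i$ divides the vertices of an element of $S_k$ into \emph{inner vertices}, at each of which all $c_i$-edges start, and \emph{ports}, at which they end. The initial and terminal vertices are ports. The $B$-edges divide the inner vertices into connected \emph{sheets}. A port of degree at least $2$ is a \emph{junction}. Every detector has a junction, and so has every product $\langle i,u,j\rangle\langle j',v,l\rangle$ with $j\neq j'$. Hence an element of $S_k$ without junctions equals $\langle i,u,j\rangle$, where $u$ is represented by the label of a non-empty path from $i$ to $j$ in $\mathcal A_k$.

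\begin{claim}
\label{cl:system}
$S_1\cap S_2=W\cup\{\langle i,u,j\rangle: i,j\in P,\ u\in C_{ij}\}$.
\end{claim}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $s\in S_1\cap S_2$. If $i$ is private to one automaton, then $c_i$ occurs in the generators of the other semigroup only within factors $\dot c_i$. So each $c_i$-edge of $s$ ends at a leaf that is neither initial nor terminal. Thus all edges at junctions, and at the initial and terminal vertices, have public labels. Call a port public if its edges have public labels.

Suppose that $s$ has a junction, or that its only sheet is not clean. Consider the digraph on the public ports whose arcs are the placements of generators of $W$ inside the tree of $s$. If $v,v'$ lie in one sheet and $i$ is public, then $vc_i$ reaches $v'c_\bot$, and $vc_\top$ reaches $v'c_i$. Moreover, in each sheet some $vc_\bot$ reaches some $v'c_\top$. Indeed, if there is a junction, then every sheet is adjacent to one and we use a detector; otherwise we read a word of $E$. So the public ports of each sheet are strongly connected. The sheets are joined through public ports, so the whole digraph is strongly connected. The placements cover the tree, and hence $s\in W$.

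Otherwise $s=\langle i,u,j\rangle$, where $i,j$ are public, $u$ is clean, and $u$ is represented by a path from $i$ to $j$ in each $\mathcal A_k$. If neither path has an auxiliary transition, then $i,j\in P$ and $u\in C_{ij}$. Suppose that one of them does. Each of its maximal segments of non-auxiliary transitions runs between modes, so it is preceded by a transition $\top\to i'$ or followed by a transition $j'\to\bot$. We can read its label on the loops at $\top$ or $\bot$ instead. So $s\in W$.
\end{proof}

By Claim~\ref{cl:system}, if the system is bounded then $S_1\cap S_2$ is finitely generated. Conversely, let $u\in C_{ij}$, and factorise $\langle i,u,j\rangle$ over a finite generating set of $S_1\cap S_2$. There are no junctions, so the factors have the form $\langle i_{h-1},u_h,i_h\rangle$. For each $k$, their paths concatenate to a path from $i$ to $j$ in $\mathcal A_k$ representing $u$. If this path had auxiliary transitions, the first would enter $\bot$ and the last would leave $\top$. In between it would read a word of $E$, although $u$ is clean. Hence all $i_h$ are modes and $u_h\in C_{i_{h-1}i_h}$. So the system is bounded.
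\end{proof}

\subsection{Computation trees}
Let $n\geq2$ and $N:=2^n-1$. Suppose that we are given languages $K_\rt,K_\lf\subseteq K\subseteq\Sigma^N$ and relations $V_0,V_1\subseteq\Sigma\times\Sigma$. A \emph{candidate} is a finite rooted tree in which every node is a leaf or has a $0$-child and a $1$-child. Its nodes are labelled from $K$, its root from $K_\rt$ and its leaves from $K_\lf$. An \emph{error} consists of a node, its $d$-child, and a position at which the letters of their labels form a pair outside $V_d$. The following is a standard encoding of computations.

\begin{lem}
\label{lem:ATM}
Let $\mathcal L\in\EEXP$. From a word $z$ one can compute, in polynomial time, $n$ in unary, $\Sigma$, $V_0$, $V_1$, and nondeterministic automata for the complements of $K$, $K_\rt$, $K_\lf$ in $\Sigma^*$, such that:
\begin{thmenumerate}
\item if $z\notin\mathcal L$, every candidate has an error;
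\item if $z\in\mathcal L$, there are arbitrarily large candidates without errors;
\item for $w,w'\in K$, the first letter of $w$ and the second letter of $w'$ form a pair outside $V_0$.
\end{thmenumerate}
\end{lem}
\begin{proof}
By \cite{CKS}, $\mathcal L$ is accepted by a one-tape alternating machine within $N$ cells, where $n$ is polynomial in $|z|$. We may assume that at each move the machine existentially chooses an \emph{instruction}, consisting of two actions, and universally performs both. We also give accepting states an instruction that changes nothing. Write a configuration as a word of $N$ cells, in which the scanned cell holds also the state and an applicable instruction.

Define the Zimin words by $\zeta_1:=1$ and $\zeta_{i+1}:=\zeta_i\,(i+1)\,\zeta_i$, so that $|\zeta_n|=N$. A word over $\{1,\dots,n\}$ equals $\zeta_n$ if and only if, for each $i$, deleting the letters less than $i$ leaves a word in $i(\{i+1,\dots,n\}i)^*$.

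Encode a configuration by the word whose $j$th letter lists the cells $j-1,j,j+1$, with end markers where necessary, and the $j$th letter of $\zeta_n$. Let $K$, $K_\rt$, $K_\lf$ consist of the codes of all, of initial, and of accepting configurations. Each is an intersection of polynomially many languages with deterministic automata of polynomial size. This gives the automata for the complements.

Let $(\sigma,\sigma')\in V_d$ if $\sigma$ and $\sigma'$ carry the same letter of $\zeta_n$, and the middle cell of $\sigma'$, apart from its instruction, is what action $d$ produces from the three cells of $\sigma$. Then (iii) holds. The candidates without errors are the accepting computation trees, which can be prolonged at their leaves. This gives (i) and (ii).
\end{proof}

\subsection{The reduction}
We build a system from the data of Lemma~\ref{lem:ATM}. Its alphabet consists of the \emph{main letters} $\Sigma\cup\{e_0,e_1,\rt,\lf\}$ and the \emph{flags} $f_0,f_1,g$. The language $E$ consists of:
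\begin{enumerate}[leftmargin=12mm,label=(E\arabic*)]
\item the words $xy^{-1}$ with $x\neq y$, the words $x^{-1}y$ with $x\neq y$ and $\{x,y\}\neq\{e_0,e_1\}$, and the words $x\rt$ and $\lf x$, where $x,y$ are main letters;
\item the words $xwy$ with $x\in\{e_0,e_1,\rt\}$, $w\in\Sigma^*$, $y\in\{e_0,e_1,\lf\}$ such that $w\notin K$, or $x=\rt$ and $w\notin K_\rt$, or $y=\lf$ and $w\notin K_\lf$.
\end{enumerate}

A \emph{row} of a clean tree is a path labelled by a word of $\Sigma^*$, whose first vertex (the \emph{top}) has an incoming $e_0$-, $e_1$- or $\rt$-edge, and whose last vertex (the \emph{bottom}) has an outgoing $e_0$-, $e_1$- or $\lf$-edge. By (E2), its label lies in $K$, and we number its vertices $0,\dots,N$. By (E1), the only other main edges meeting it are one such edge at the top and one or two such edges at the bottom. A row $R'$ is the \emph{$d$-child} of $R$ if an $e_d$-edge leads from the bottom of $R$ to the top of $R'$.

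A candidate $t$ gives a clean tree $\Gamma_t$ with one row for each node, an $\rt$-edge entering the root row, and an $\lf$-edge leaving each leaf row. In addition, whenever $R'$ is the $d$-child of $R$, a pendant $f_d$-edge starts at every vertex of $R$ and a pendant $g$-edge at every vertex of $R'$. By (E1),
\begin{equation}
\label{eq:max}
\text{in a clean tree containing $\Gamma_t$, no further main edge meets a main edge of $\Gamma_t$.}
\end{equation}

Write $\Sigma^{-*}:=(\Sigma^{-1})^*$ and put
\begin{gather*}
\Top:=\{e_0^{-1}e_0,\ e_1^{-1}e_1,\ \rt^{-1}\rt\},\qquad \Bot:=\{\dot e_0,\ \dot e_1,\ \dot\lf\},\\
\Row:=\Bot\,\Sigma^{-*}\,\Top\,\Sigma^*\,\Bot,\qquad
\Pair_d:=\Row\;e_d\,\Sigma^*\,\Bot\,\Sigma^{-*}e_d^{-1}.
\end{gather*}
In a clean tree, a word of $\Row$ can only be read from the bottom of a row, which it traverses before returning. A word of $\Pair_d$ also traverses the $d$-child of that row.

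The modes are $0,1,2,3$. The following moves, where $d\in\{0,1\}$, are allowed for both values of $k$:
\[
\begin{array}{lll}
\text{down:}& d\to0,& \Bot\,\dot f_d(\Sigma^{-1}\dot f_d)^*\,\Top\,\Sigma^*e_d\,\dot g(\Sigma\dot g)^*\,\Bot;\\[2pt]
\text{up:}& 2\to d+1,& \Bot\,\Sigma^{-*}e_d^{-1}\,\Row;\\[2pt]
\text{leaf:}& 0\to2,& \Row\;\dot\lf;\\[2pt]
\text{root:}& 2\to0,& \Bot\,\Sigma^{-*}\rt^{-1}\rt\,\Sigma^*\,\Bot;\\[2pt]
\text{free:}& 3\to3,& \text{any main letter or its inverse.}
\end{array}
\]
The first four kinds are \emph{tour moves}. In a clean tree they lead from the bottom of a row to the bottom of a row. The remaining moves are the \emph{exits}, from mode $d\in\{0,1\}$ to mode $3$. For $k=2$ they are the words of
\[
\Pair_d\;\Sigma^{-*}\dot f_d\,\Sigma^*e_d\,\Sigma^*\dot g .
\]
For $k=1$ they are the words of
\[
\Pair_d\;\Sigma^{-*}\sigma^{-1}\sigma\;J_1\,H\,J_2\,H\cdots H\,J_n\;\sigma'^{-1}\sigma'\qquad\text{with }(\sigma,\sigma')\in\Sigma^2\setminus V_d.
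\]
Here $H:=\Sigma^{-*}e_d^{-1}\Sigma^{-*}$ and, with $p_i$ the $i$th prime,
\[
J_i:=\{\dot f_d\,w\,e_d\,w'\dot g:\ w,w'\in\Sigma^*,\ |ww'|\equiv N\!\!\pmod{p_i}\}.
\]
Automata for all these languages can be built in polynomial time. Testing an exponentially long distance by several small automata is a familiar device in lower bounds for regular expressions with intersection; compare \cite{Furer}.

In a clean tree, a tour move or exit starts from a \emph{position} $(R,i)$, meaning the bottom of the row $R$ in mode $i$. It stays within two rows and the edges meeting them. So all moves with a clean tree have size $O(N)$.

A $1$-exit is \emph{honest} if its tree has only one $f_d$-edge and only one $g$-edge. Consider an honest exit from $(R,d)$, and let these edges start at vertex $j$ of $R$ and vertex $j'$ of its $d$-child $R'$. Then $j\equiv j'$ modulo $p_1\cdots p_n>N$, so $j=j'$. Thus $R$ and $R'$ have an error at position $j$. Conversely, every error of $t$ gives an honest exit inside $\Gamma_t$. Note also that an honest exit represents the same element as some $2$-exit.

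A run from a mode $i\leq 2$ to mode $3$ consists of tour moves, then one exit, then free moves.

\begin{lem}
\label{lem:dichotomy}
Let $u\in C_{i3}$ with $i\leq2$, and take a $1$-run from $i$ to $3$ representing $u$. Then its exit is honest, or the tree of $u$ is $\Gamma_t$ for some candidate $t$ and the run contains a closed sequence of tour moves that covers $\Gamma_t$ and makes a down move from each row to each of its children.
\end{lem}
\begin{proof}
Consider the positions from which the tour moves and the exit start.

\emph{Case 1: they are distinct.} Let the exit start from $(R,d)$, and let $R'$ be the $d$-child of $R$. An $f_d$-edge at $R$ or a $g$-edge at $R'$ can be traversed only by a down move or an exit from $(R,d)$. The $1$-run has no such down move, so at most $n$ vertices of $R'$ have a $g$-edge. Since $n<N+1$, a $2$-run for $u$ has no such down move either. All these edges must therefore be traversed by the exit of the $2$-run. So there is only one of each kind, and the exit of the $1$-run is honest.

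\emph{Case 2: a position is repeated.} The moves between its two occurrences form a closed tour, which we read cyclically. The rows and the edges between them form a forest. So, if the tour leaves a row $R$ for its $d$-child, it next returns to $R$ by an up move from that child, in mode $d+1$. If it leaves $R$ by an up move, it next returns by a down move, in mode $0$. Hence the modes of successive visits to $R$ cycle through $0,1,2$ or through $0,2$.

It follows that at each visited row the tour makes a leaf move or both down moves, and it makes a root move or an up move. By (E2), the visited rows form a candidate $t$, and the tour covers $\Gamma_t$. The main edges of $u$ form a connected graph, so by \eqref{eq:max} they all lie in $\Gamma_t$. Moves place $f_d$-edges only at rows with a $d$-child, and $g$-edges only at rows with a parent. So the tree of $u$ is $\Gamma_t$.
\end{proof}

\begin{prop}
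\label{prop:plainlower}
The FGIP for $\FI_2$ as a semigroup is \EEXP-hard.
\end{prop}
\begin{proof}
The class \EEXP\ is closed under complement. By Lemma~\ref{lem:system} and Proposition~\ref{prop:embed}, it therefore suffices to show that the system is bounded if and only if $z\notin\mathcal L$.

Suppose that $z\notin\mathcal L$. Let $u\in C_{ij}$, and take a $1$-run for $u$. If it has no exit, or an honest exit, then its moves give the required factorisation. Otherwise the second alternative of Lemma~\ref{lem:dichotomy} holds, and $t$ has an error, say between $R$ and its $d$-child. Follow the run until the closed tour is complete, and continue round that tour to $(R,d)$. Then take an honest exit, and go to the terminal vertex by free moves. This is a factorisation of $u$ of the required kind.

Suppose that $z\in\mathcal L$. Let $t$ be a candidate without errors that has more than one node, and let $p$ be the bottom of the root row $R$ of $\Gamma_t$. We claim that $u:=[\Gamma_t,p,p]$ lies in $C_{03}$. Both runs make a complete depth-first tour, exit from $(R,0)$, and return to $p$ by free moves. For the $1$-exit, let $J_1$ join the vertices numbered $1$ of $R$ and its $0$-child, and let $J_2,\dots,J_n$ join the vertices numbered $2$. This is allowed by Lemma~\ref{lem:ATM}(iii).

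Any factorisation of $u$ as in the definition of boundedness has a factor in some $C_{i3}$ with $i\leq2$. As $t$ has no error, the exit of this factor is not honest. By Lemma~\ref{lem:dichotomy} its tree is some $\Gamma_{t'}\subseteq\Gamma_t$, and by \eqref{eq:max} it contains all main edges of $\Gamma_t$. Since $t$ can be arbitrarily large, the system is not bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The upper bounds follow from Propositions~\ref{prop:embed}, \ref{prop:plainupper} and~\ref{prop:invupper}. The lower bounds follow from Propositions~\ref{prop:invlower} and~\ref{prop:plainlower}, since $\FI_2\leq\FI_r$.
\end{proof}

\section{Remarks and open problems}
\label{sec:Remarks}

Theorems~\ref{thmA} and~\ref{thmB} hold equally for submonoids of free inverse monoids. Together with Theorem~\ref{thm:JT}, they cover both versions of the FGIP in every rank.

When the intersection is finitely generated, the automaton in Proposition~\ref{prop:plainupper} accepts a finite generating set, which can therefore be listed. An automaton with a finite language accepts no tree whose height exceeds its number of states. So, in rank two, generators of total length $n$ yield generators of the intersection whose trees have diameter at most $2^{2^{O(n\log n)}}$. For inverse subsemigroups, the proof of Proposition~\ref{prop:invupper} improves this to $2^{O(n^6\log n)}$. We have not determined how many generators may be needed; compare \cite[Question 8.2]{CMR}.

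\begin{question}
In terms of $n$, how large can the minimum number of generators of a finitely generated intersection in $\FI_2$ be?
\end{question}

Our upper bounds use the fact that every factor of an element lies inside its Munn tree. Free groups have no analogue of this, and we do not address the FGIP for their submonoids \cite[Question 8.5]{CMR}.

\end{document}
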